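\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Dx}{\mathcal{D}^b(X)}
\newcommand{\RD}{\mathbf{R}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
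\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tot}{tot}

\begin{document}
\title{Tilting Bundles on Toric Fano Varieties of Picard Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective toric variety of Picard rank at most three and any dimension $n$, with nef anticanonical bundle. We construct a tilting bundle on $X$ whose pullback to the total space of the canonical bundle is again tilting. This covers Efimov's Fano varieties, on which no sum of line bundles is tilting. It follows that $X$ is derived equivalent to an $n$-representation infinite algebra and that its anticanonical ring has a non-commutative crepant resolution.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A vector bundle $\Tcal$ on a smooth projective variety $X$ of dimension $n$ is a \emph{tilting bundle} if it generates the bounded derived category $\Dx$ and has no higher self-extensions. It then identifies $\Dx$ with the derived category of the finite-dimensional algebra $\End(\Tcal)$. On a Fano variety one hopes for the stronger vanishing
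\begin{equation}\label{eq:main}
\Ext^q(\Tcal,\Tcal\otimes\omega_X^{-m})=0\qquad\text{for all } q>0 \text{ and } m\geq 0,
\end{equation}
which holds for Be\u\i linson's bundle on $\PP^n$ \cite{Beil}. This is the condition that makes the rolled-up algebra $\bigoplus_{m\geq0}\Hom(\Tcal,\Tcal\otimes\omega_X^{-m})$ Calabi--Yau \cite{BrSt}, and that gives $\End(\Tcal)$ global dimension $n$ \cite{BaFa}.

For toric varieties, the search for $\Tcal$ has concentrated on sums of line bundles, following King \cite{King}. Building on the work of King and Uehara \cite{Ueha}, Prabhu-Naik \cite{PrNa} found a sum of line bundles that is tilting and satisfies \eqref{eq:main} on every smooth toric Fano variety of dimension at most four. In higher dimensions this approach breaks down at Picard rank three. Efimov \cite{Efim} constructed infinitely many smooth toric Fano varieties of that rank with no full exceptional collection of line bundles. We show that vector bundles of higher rank repair the failure. A smooth projective toric variety is called \emph{weak Fano} if $\omega_X^{-1}$ is nef.

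\begin{theorem}\label{thm:intro1}
Let $X$ be a smooth toric weak Fano variety of Picard rank at most three. Then $X$ has a tilting bundle $\Tcal$ satisfying \eqref{eq:main}.
\end{theorem}

\noindent Sums of line bundles are known to give tilting bundles on iterated projective bundles \cite{CoMR} and on toric Fano stacks of Picard rank at most two \cite{BoHu}. Condition \eqref{eq:main} for these stacks is studied by Tomonaga \cite{Tom1}. In Picard rank three, collections of line bundles have been found for particular families \cite{LaMi,Hara}. Hille--Perling \cite{HiPe} and Bakhtary \cite{Bakh} use bundles of higher rank to construct tilting bundles on rational surfaces and on blowups. Their constructions do not address \eqref{eq:main}, and a variety in Theorem \ref{thm:intro1} need not be a blowup or a projective bundle. We do not settle the existence of tilting bundles on toric Fano varieties of arbitrary Picard rank.

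Theorem \ref{thm:intro1} has the following consequences.

\begin{theorem}\label{thm:intro2}
Let $X$ and $\Tcal$ be as in Theorem \ref{thm:intro1}, let $n=\dim X$, and let $\varpi\colon Y=\tot(\omega_X)\to X$ be the projection.
\begin{itemize}
\item[(i)] The bundle $\varpi^*\Tcal$ is tilting on $Y$.
\item[(ii)] The algebra $\End(\Tcal)$ has global dimension $n$ and is $n$-representation infinite in the sense of \cite{HeIO}.
\item[(iii)] The algebra $\End(\varpi^*\Tcal)$ is a non-commutative crepant resolution of the ring $\bigoplus_{m\geq0}H^0(X,\omega_X^{-m})$.
\end{itemize}
\end{theorem}

\noindent Van den Bergh conjectures that every Gorenstein affine toric variety has a non-commutative crepant resolution \cite{VdB2}. Known cases include dimension three \cite{Broo}, quasi-symmetric weights \cite{SpVB}, and class groups of rank one \cite{Tom2,MaSh}; see \cite{HaNa} for further families. When $X$ is Fano of Picard rank three, the ring in (iii) has class group of rank two.

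By Batyrev's classification \cite{Baty}, the essential case of Theorem \ref{thm:intro1} is that of a fan with five primitive collections. There is then a contraction $f\colon X\to B$ onto a projective cone over a product of two projective spaces. This cone is usually singular. The proof combines three ingredients:
\begin{itemize}
\item a set of line bundles on $X$, lying in a strip above a monotone lattice path, whose sum is tilting locally over $B$ (Section \ref{sec:strip});
\item a tilting bundle $W$ on $B$ made of linear syzygies, which stays rigid after tensoring with a large class of complexes (Section \ref{sec:cone});
\item a degree bound showing that, when the line bundles are adjoined one at a time, the complexes that appear in the successive quotient categories belong to this class (Section \ref{sec:weights}).
\end{itemize}
In Sections \ref{sec:gluing} and \ref{sec:main} we glue these together. The gluing is an instance of silting reduction \cite{AiIy,IyYa} and is close in spirit to the construction of Toda--Uehara \cite{ToUe}. We prove local freeness by bounding derived fibres from both sides, as Bakhtary \cite{Bakh} does for semiorthogonal decompositions. Our filtration of $\Dx$ is not required to be semiorthogonal, which is what allows a singular base.

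\subsection*{Notation}
The ground field is $\CC$. We write $\Hom^q(F,G)=\Hom(F,G[q])$, and $M(1)_s=M_{s+1}$ for a graded module $M$.

\section{Background}

\subsection{Toric Geometry}
Let $X$ be a smooth projective toric variety. A \emph{primitive collection} is a minimal set of ray generators that do not span a cone of the fan. Expressing its sum in the generators of the smallest cone containing that sum gives its \emph{primitive relation}. Relations among ray generators are curve classes, and the primitive relations generate the Mori cone \cite[Theorem 2.15]{Baty}. The Cox coordinates in a primitive collection have no common zero on $X$, so their Koszul complex is exact.

\begin{theorem}[{\cite{Klei}, \cite[\S\S4--6]{Baty}}]\label{thm:Batyrev}
Suppose that $X$ has Picard rank at most three. Then one of the following holds.
\begin{itemize}
\item[(a)] The variety $X$ is obtained from a point by repeatedly projectivising direct sums of line bundles.
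\item[(b)] The ray generators are partitioned into five non-empty sets $\{v_i\}$, $\{y_i\}$, $\{z_i\}$, $\{t_i\}$, $\{u_i\}$, of sizes $p_0,\dots,p_4$. The primitive collections are the unions of two cyclically consecutive sets. The primitive relations are
\begin{gather*}
\textstyle\sum v_i+\sum y_i=\sum c_iz_i+\sum (b_i+1)t_i,\qquad \sum y_i+\sum z_i=\sum u_i,\qquad \sum z_i+\sum t_i=0,\\
\textstyle\sum t_i+\sum u_i=\sum y_i,\qquad \sum u_i+\sum v_i=\sum c_iz_i+\sum b_it_i,
\end{gather*}
for some integers $b_i,c_i\geq0$.
\end{itemize}
\end{theorem}

In case (b) we use the same letters for the Cox coordinates. Taking degrees on the first, third and fourth relations identifies $\Pic(X)$ with $\ZZ^3$, and
\begin{equation}\label{eq:degrees}
\begin{gathered}
\deg v_i=(1,0,0),\qquad \deg y_i=(1,0,-1),\qquad \deg u_i=(0,0,1),\\
\deg z_i=(-c_i,1,0),\qquad \deg t_i=(-b_i-1,1,1).
\end{gathered}
\end{equation}
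We call the first coordinate the \emph{weight}, and the remaining pair the \emph{bidegree}. The class of $\omega_X^{-1}$ is $(a,r,\kappa)$, where $r=p_2+p_3$ and $\kappa=p_3+p_4-p_1$. Its degree on the second relation is $r-\kappa$. Hence if $X$ is weak Fano, then
\begin{equation}\label{eq:nef}
a\geq0\qquad\text{and}\qquad 0\leq\kappa\leq r.
\end{equation}

\subsection{Tilting Objects and Localisation}
Let $\Dcal(X)$ be the unbounded derived category of quasi-coherent sheaves on a quasi-projective variety $X$. We write $\langle G\rangle$ for the thick subcategory generated by $G$. A perfect complex $G$ is \emph{presilting} if $\Hom^{>0}(G,G)=0$. A presilting vector bundle $G$ is \emph{tilting} if $\langle G\rangle$ contains every perfect complex.

Let $G$ be perfect. Every $F\in\Dcal(X)$ lies in a unique triangle
\begin{equation}\label{eq:loc}
F'\longrightarrow F\longrightarrow \pi_GF
\end{equation}
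with $F'$ in the localising subcategory generated by $G$ and $\Hom^*(G,\pi_GF)=0$. The functor $\pi_G$ is exact and preserves direct sums \cite{Neem}. The groups $\Hom^*(E,\pi_GF)$ depend on $E$ only through $\pi_GE$.

Call a class of objects \emph{stable} if it is closed under direct sums, extensions and the shift $[1]$. A stable class is closed under homotopy colimits of sequences. In particular, it contains a bounded above complex $F^\bullet$ whenever it contains every $F^{-l}[l]$. For perfect $V$, the condition $\Hom^{>0}(V,-)=0$ defines a stable class. Let $\Ucal(G)$ be the smallest stable class containing $G$. The next lemma is standard.

\begin{lemma}\label{lem:cells}
If $G$ is presilting and $\Hom^{>0}(G,F)=0$, then the object $F'$ in \eqref{eq:loc} lies in $\Ucal(G)$.
\end{lemma}

\begin{proof}
Put $F_0=F$. Let $F_{j+1}$ be the cone of a map $\bigoplus G[j]\to F_j$ that is surjective on $\Hom(G[j],-)$. By induction $\Hom^q(G,F_{j+1})=0$ for $q\geq-j$, so the homotopy colimit of the $F_j$ is $\pi_GF$. The fibres of the maps $F\to F_j$ lie in $\Ucal(G)$, and $F'$ is their homotopy colimit.
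\end{proof}

\section{A Relative Tilting Collection of Line Bundles}\label{sec:strip}

\noindent In Sections \ref{sec:strip}--\ref{sec:weights}, $X$ is a weak Fano variety as in Theorem \ref{thm:Batyrev}(b).

\subsection{The Contraction}
Let $A$ be the line bundle of class $(1,0,0)$. For $\lambda=(h,e)\in\ZZ^2$, let $L_\lambda$ be the line bundle of class $(0,h,e)$. We say that $\lambda$ lies in \emph{column} $h$. Define
\[
H(\lambda,\lambda')=\text{the part of }\CC[y,z,t,u]\text{ of bidegree }\lambda'-\lambda,
\]
graded by weight. Each $H(\lambda,\lambda')$ is a graded module over the Segre ring
\[
R=H(0,0)=\bigoplus_{s\geq0}\CC[y]_s\otimes\CC[u]_s.
\]
The section ring of $A$ is $R[v]=R[v_1,\dots,v_{p_0}]$. The sections $v_i$ and $y_iu_j$ have no common zero, so they define a morphism
\[
f\colon X\longrightarrow B=\Proj R[v],\qquad f^*\Ocal_B(1)=A.
\]
For a graded $R$-module $M$, let $M^\sharp$ be the sheaf on $B$ associated to $M[v]=M\otimes_RR[v]$. This functor is exact, and $f_*(L_{\lambda'-\lambda})=H(\lambda,\lambda')^\sharp$.

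For $i,j\in\ZZ$ consider the finitely generated $R$-module
\[
M(i,j)=\bigoplus_{s\in\ZZ}\CC[y]_{s+i}\otimes\CC[u]_{s+j}.
\]

\begin{lemma}\label{lem:summands}
Let $\lambda'-\lambda=(\delta,\varepsilon)$. Then $H(\lambda,\lambda')$ is a finite direct sum of modules $M(i,j)$. It is zero if $\delta<0$. If $\varepsilon\geq0$, then every summand has $i,j\geq0$.
\end{lemma}

\begin{proof}
There is one summand for each monomial $\mu$ of degree $\delta$ in $z$ and $t$. If $\mu$ has weight $w$ and has degree $\tau$ in $t$, the summand is $M(-w,-w-\tau+\varepsilon)$. By \eqref{eq:degrees} we have $-w\geq\tau$.
\end{proof}

\begin{lemma}\label{lem:forbidden}
The higher direct images of $L_{(\delta,\varepsilon)}$ under $f$ vanish if
\[
\delta>-r\qquad\text{and}\qquad -p_4-\max(p_3,-\delta)<\varepsilon<p_1+\max(0,\delta+p_2).
\]
\end{lemma}

\begin{proof}
The base is covered by the affine charts $v_i\neq0$ and $y_iu_j\neq0$. Over the first kind of chart, $X$ is the quotient of
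\[
\{v_i\neq0\}\setminus\big(\{y=z=0\}\cup\{z=t=0\}\cup\{t=u=0\}\big).
\]
Over the second kind, only $\{z=t=0\}$ is removed. Higher cohomology of line bundles is thus a graded piece of local cohomology along the removed locus. By Mayer--Vietoris, a Laurent monomial can contribute only if its non-inverted variables with negative exponent form a non-empty union of some of the sets $y\cup z$, $z\cup t$, $t\cup u$.

Let such a monomial have bidegree $(\delta,\varepsilon)$. If the union contains $z\cup t$, then $\delta\leq-r$. If it is $y\cup z$, then $\varepsilon\geq p_1$ and $\varepsilon-\delta\geq p_1+p_2$. If it is $t\cup u$, then $\varepsilon\leq-p_3-p_4$ and $\varepsilon-\delta\leq-p_4$. The hypotheses exclude all three cases.
\end{proof}

\subsection{The Strip}
The following is a relative analogue of the windows of Borisov--Hua \cite{BoHu}. Fix a function $\alpha\colon\ZZ\to\ZZ$ with
\begin{equation}\label{eq:path}
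\alpha(h+1)-\alpha(h)\in\{0,1\},\qquad \alpha(h+r)=\alpha(h)+\kappa.
\end{equation}
By \eqref{eq:nef} one can take $\alpha(h)=\lfloor \kappa h/r\rfloor$. We call the graph of $\alpha$ the \emph{path}. Put
\begin{equation}\label{eq:beta}
\beta(h)=\alpha(h+p_2)+p_1-1=\alpha(h-p_3)+p_3+p_4-1.
\end{equation}
Then $\beta\geq\alpha$. The \emph{strip} is the set of $(h,e)\in\ZZ^2$ with $\alpha(h)\leq e\leq\beta(h)$. Both the path and the strip are invariant under translation by $\eta=(r,\kappa)$, and $\omega_X^{-1}=A^a\otimes L_\eta$. Let $\Omega$ be the part of the strip in columns $0,\dots,r-1$.

\begin{lemma}\label{lem:acyclic}
If $\lambda=(h,e)$ and $\lambda'=(h',e')$ lie in the strip and $h'-h>-r$, then $\RD f_*(L_{\lambda'-\lambda})=H(\lambda,\lambda')^\sharp$.
\end{lemma}

\begin{proof}
Put $\delta=h'-h$. The two expressions in \eqref{eq:beta} give
\begin{align*}
e'-e&\leq\beta(h')-\alpha(h)\leq\max(0,\delta+p_2)+p_1-1,\\
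e-e'&\leq\beta(h)-\alpha(h')\leq\max(0,-\delta-p_3)+p_3+p_4-1.
\end{align*}
Now apply Lemma \ref{lem:forbidden}.
\end{proof}

\begin{proposition}\label{prop:generation}
The line bundles $A^s\otimes L_\lambda$, for $s\in\ZZ$ and $\lambda\in\Omega$, generate $\Dx$ as a thick subcategory.
\end{proposition}

\begin{proof}
Say that $\lambda\in\ZZ^2$ is \emph{reached} if every $A^s\otimes L_\lambda$ lies in the subcategory they generate. We first reach the points $q_h=(h,\alpha(h)-1)$ for $0\leq h<r$.

Suppose that $h\geq p_2$. A twist of the Koszul complex on $y\cup z$ has terms of bidegree
\[
(h-i,\ \alpha(h)-1+j),\qquad 0\leq i\leq p_2,\quad 0\leq j\leq p_1,
\]
and $q_h$ occurs once. We have $\alpha(h)-1+p_1\leq\beta(h-i)$. So every other term lies in $\Omega$ or is a point $q_{h-i}$ such that $\alpha$ is constant on $[h-i,h]$.

Suppose that $h<p_2$. A twist of the Koszul complex on $t\cup u$ has terms of bidegree
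\[
(h+i,\ \alpha(h)-1+i+j),\qquad 0\leq i\leq p_3,\quad 0\leq j\leq p_4,
\]
and again $q_h$ occurs once. We have $\alpha(h)-1+i+p_4\leq\beta(h+i)$. So every other term lies in $\Omega$ or is a point $q_{h+i}$ such that $\alpha$ is strictly increasing on $[h,h+i]$.

If $\alpha(p_2)=\alpha(p_2-1)$, we therefore reach $q_{p_2-1},\dots,q_0$ and then $q_{p_2},\dots,q_{r-1}$, in that order. Otherwise we reach $q_{p_2},\dots,q_{r-1}$ and then $q_{p_2-1},\dots,q_0$. Repeating the argument with $\alpha-1,\alpha-2,\dots$, we reach every point below $\Omega$.

The map $(h,e)\mapsto(r-1-h,-e)$ is induced by dualising and twisting. It carries $\Omega$ to the corresponding set for the function $h\mapsto-\beta(r-1-h)$, which also satisfies \eqref{eq:path}. Hence every point above $\Omega$ is reached too. We now have $r$ consecutive columns, and the Koszul complex on $z\cup t$ gives all the others. Finally, line bundles generate $\Dx$.
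\end{proof}

\section{A Tilting Bundle on the Segre Cone}\label{sec:cone}

\noindent Write $p=p_0$. The regular sequence $v_1,\dots,v_p$ cuts out the subvariety
\[
\iota\colon Z=\Proj R=\PP^{p_1-1}\times\PP^{p_4-1}\longrightarrow B.
\]
Either factor may be a point. We construct a tilting bundle on $B$ by taking syzygies of a tilting bundle on $Z$.

\subsection{Regular Bundles}
We use a variant of Castelnuovo--Mumford regularity. Call a vector bundle $E$ on $Z$ \emph{regular} if
\[
H^q(Z,E(-1-i,-1-j))=0\qquad\text{for all } i,j\geq0 \text{ and } q>i+j.
\]
For $i\geq0$, the group $H^q(\PP^m,\Ocal(-1-i))$ can be non-zero only if $q\leq i$. Hence $\Ocal_Z$ is regular. Let $U$ be the exterior product of the bundles $\bigoplus_k\bigwedge^k(T_{\PP}(-1))$ on the two factors. It generates $\Dcal^b(Z)$ by \cite{Beil}.

\begin{lemma}\label{lem:regular}
Let $E$ be regular and let $i,j\geq0$.
\begin{itemize}
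\item[(i)] The bundle $E(i,j)$ is regular, and $H^q(E(-i,-j))=0$ for $q\geq\max(1,i+j)$.
\item[(ii)] The map $H^0(E)\otimes H^0(\Ocal(i,j))\to H^0(E(i,j))$ is surjective, and $E$ is globally generated.
\item[(iii)] If $K$ is the kernel of $H^0(E)\otimes\Ocal_Z\to E$, then $E_1:=K(1,1)$ is regular.
\item[(iv)] The bundle $U$ is regular, and $\Ext^{>0}(U,E)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The Koszul complex on $y$ resolves $E(1,0)$ by sums of $E(-k,0)$ in degree $-k$, for $k\geq0$. Hence $E(1,0)$ is regular, and by symmetry so is $E(0,1)$. The vanishing in (i) follows from the regularity of $E$, $E(1,0)$, $E(0,1)$ or $E(1,1)$, according to which of $i,j$ are zero.

In particular $H^k(E(-k,0))=0$ for $k\geq1$. The same resolution then gives the surjectivity in (ii) for $(i,j)=(1,0)$. Symmetry and iteration give the general case. Global generation follows because $E(s,s)$ is globally generated for large $s$.

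For (iii), let $q>i+j$. Then $H^q(\Ocal(-i,-j))=0$. If $q\geq2$, then $H^{q-1}(E(-i,-j))=0$ by (i), so $H^q(K(-i,-j))=0$. If $q=1$, then $i=j=0$, and $H^1(K)=0$ by the definition of $K$.

For (iv), truncated Koszul complexes give left resolutions of $U$ and $U^\vee$. Their terms in degree $-l$ are sums of bundles $\Ocal(-k,-k')$ and $\Ocal(-1-k,-1-k')$ respectively, with $k,k'\geq0$ and $k+k'=l$. The two claims follow from the regularity of $\Ocal_Z$ and of $E$.
\end{proof}

For regular $E$ put $N_E=\bigoplus_{s\geq0}H^0(E(s,s))$. Lemma \ref{lem:regular} gives an exact sequence
\begin{equation}\label{eq:syzygy}
0\longrightarrow N_{E_1}(-1)\longrightarrow H^0(E)\otimes R\longrightarrow N_E\longrightarrow0.
\end{equation}
We also have $R_+=N_{\Ocal(1,1)}(-1)$. Call the modules $N_E$ and $\CC=R/R_+$ \emph{linear}. Thus a linear module $N$ has a free resolution whose $k$-th term is a sum of copies of $R(-k)$. Its $k$-th syzygy is $N^{(k)}(-k)$ for a linear module $N^{(k)}$, with $N^{(0)}=N$.

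\begin{definition}\label{def:small}
A complex $C$ of graded $R$-modules is \emph{small} if $H^{>0}(C)=0$ and, for each $l\geq0$, the module $H^{-l}(C)$ is finite-dimensional and lies in weights $\leq l$. Let $\Ncal$ be the class of complexes obtained by finitely many extensions from small complexes and modules $N_E$ with $E$ regular.
\end{definition}

\noindent Small complexes are closed under extensions, under $(-1)[1]$ and under $(1)$. Consequently $N\lotimes_RC$ is small whenever $N$ is linear and $C$ is small.

\begin{lemma}\label{lem:tensor}
Let $N$ be linear, and let $C$ be either small or equal to $M(i,j)$ with $i,j\geq0$. Then $N\lotimes_RC\in\Ncal$. If $N=\CC$, then $N\lotimes_RC$ is small.
\end{lemma}

\begin{proof}
The module $M(i,j)$ contains $M=N_{\Ocal(i,j)}$. The quotient lies in negative weights and is small. So it suffices to treat $C=M$. As $M$ is linear, $\CC\lotimes_RM$ is small.

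For regular $E$, let $F_E$ be the fibre of the multiplication map $N_E\lotimes_RM\to N_{E(i,j)}$. It remains to show that $F_E$ is small. The map $H^0(E)\otimes M\to N_{E(i,j)}$ is surjective by Lemma \ref{lem:regular}(ii), so $H^{>0}(F_E)=0$. Its kernel $K'$ lies in weights $\geq0$, and $K'_{\geq1}=N_{E_1(i,j)}(-1)$. Comparing with \eqref{eq:syzygy} tensored by $M$, we find
\[
F_E\cong\Cone\big(N_{E_1}(-1)\lotimes_RM\to K'_{\geq1}\subset K'\big).
\]
This yields a triangle $F_{E_1}(-1)[1]\to F_E\to K'/K'_{\geq1}$, whose last term is a finite-dimensional module in weight $0$. The required bound on $H^{-l}(F_E)$ follows by induction on $l$, for all regular $E$ at once.
\end{proof}

\begin{lemma}\label{lem:tests}
For $C\in\Ncal$, the complex $G=C^\sharp$ satisfies
\begin{equation}\label{eq:tests}
H^q(B,G(-m))=0\ \text{ for }1\leq m\leq p,\ q\geq m,\qquad\text{and}\qquad \Hom^{>0}_Z(U,\mathbf{L}\iota^*G)=0.
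\end{equation}
\end{lemma}

\begin{proof}
We may assume that $C$ is small or that $C=N_E$. Then $\mathbf{L}\iota^*G$ is $0$ or $E$, and Lemma \ref{lem:regular}(iv) gives the second condition.

Let $\mathfrak{m}=R[v]_+$. Since $H^{>0}(C)=0$, we have $H^q(B,G(-m))=H^{q+1}_{\mathfrak m}(C[v])_{-m}$ for $q\geq1$. The local cohomology of $\CC[v]$ at the origin lies in cohomological degree $p$ and in weights $\leq-p$. By the K\"unneth formula, our group is a sum of copies of groups
\[
H^{k}_{R_+}(C)_s,\qquad k=q+1-p,\quad s\geq p-m.
\]
Here $s\geq0$ and $k+s\geq1$. If $C$ is small, this group is $H^k(C)_s$, which vanishes because $k+s\geq1$. If $C=N_E$, it vanishes because $(N_E)_s=\RD\Gamma(Z,E(s,s))$ for $s\geq0$.
\end{proof}

\subsection{Syzygy Bundles}
Regard a linear module $N$ as an $R[v]$-module on which $v$ acts by zero. Tensoring its resolution over $R$ with the Koszul complex on $v$ gives a free resolution $P_\bullet$ over $R[v]$, with $P_k$ generated in weight $k$. For $j\geq1$, let $W_j(N)$ be the sheaf associated to $\operatorname{coker}(P_{j+1}\to P_j)(j)$. There is an exact sequence
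\begin{equation}\label{eq:right}
0\to W_j(N)\to\Ocal_B(1)^{\oplus}\to\Ocal_B(2)^{\oplus}\to\cdots\to\Ocal_B(j)^{\oplus}\to\widetilde N(j)\to0,
\end{equation}
where $\oplus$ denotes a finite multiplicity, $\widetilde{\CC}=0$ and $\widetilde{N_U}=\iota_*U$. Define
\[
W=W_1(\CC)\oplus\cdots\oplus W_p(\CC)\oplus W_p(N_U).
\]

\begin{proposition}\label{prop:cone}
The sheaf $W$ is a tilting bundle on $B$. Moreover
\[
H^{>0}(B,W^\vee\otimes W\otimes C^\sharp)=0
\]
whenever $C$ is small or is $M(i,j)$ with $i,j\geq0$.
\end{proposition}

\begin{proof}
The sheaf $\iota_*U$ has local projective dimension at most $p$, so \eqref{eq:right} shows that $W$ is locally free. The same sequences show that $\langle W\rangle$ contains $\Ocal_B(1),\dots,\Ocal_B(p)$ and $\iota_*U(p)$. It therefore contains every $\iota_*\Ocal_Z(s,s)$. The Koszul complex on $v$ then gives every $\Ocal_B(s)$, and these generate the perfect complexes.

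Suppose that $G$ satisfies \eqref{eq:tests}. By \eqref{eq:right}, $W$ is built by extensions from the objects $\Ocal_B(m)[1-m]$, for $1\leq m\leq p$, and $\iota_*U(p)[-p]$. Duality for the regular embedding $\iota$ gives
\[
\Hom^q(\iota_*U(p)[-p],G)=\Hom_Z^q(U,\mathbf{L}\iota^*G).
\]
Hence $\Hom^{>0}(W,G)=0$. By Lemma \ref{lem:tests}, it is now enough to build $W\otimes C^\sharp$ by extensions from complexes $C'^{\,\sharp}$ with $C'\in\Ncal$.

The bundle $W_j(N)$ is resolved by the truncation $P_{\geq j}(j)$, placed with $P_j$ in degree $0$. Filter this complex by the degree $k\in\{0,\dots,p\}$ in the Koszul complex on $v$. For $k\leq j$, the $k$-th graded piece resolves a sum of copies of $N^{(j-k)}[v]$. For $k>j$, it resolves a sum of copies of $N[v](j-k)[k-j]$. The second case requires $j<p$, so among the summands of $W$ it occurs only for $N=\CC$. After tensoring with $C[v]$, the pieces are sums of complexes $C'[v]$ with
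\[
C'=N^{(j-k)}\lotimes_RC\qquad\text{or}\qquad C'=(\CC\lotimes_RC)(j-k)[k-j].
\]
These lie in $\Ncal$ by Lemma \ref{lem:tensor}, which proves the vanishing. The case $C=M(0,0)=R$ shows that $W$ is tilting.
\end{proof}

\section{Weights in the Quotient Categories}\label{sec:weights}

\noindent Consider the linear category with object set $\ZZ^2$ and morphism spaces $H(\lambda,\lambda')$. A \emph{staircase} is a set
\[
\Theta=\{(h,e)\mid 0\leq h<r,\ \alpha(h)\leq e\leq\gamma(h)\},\qquad\text{where }\gamma(h)\geq\alpha(h).
\]
A \emph{$\Theta$-module} is a contravariant linear functor from the full subcategory on $\Theta$ to vector spaces. For $\lambda\in\ZZ^2$ let $P_\lambda=H(-,\lambda)|_\Theta$. This module is projective when $\lambda\in\Theta$. Define a complex of $R$-modules
\[
Q_\Theta(\lambda,\lambda')=\Cone\Big(H(-,\lambda')|_\Theta\lotimes_\Theta H(\lambda,-)|_\Theta\longrightarrow H(\lambda,\lambda')\Big).
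\]
It is multigraded by the exponents of $y,z,t,u$ and has no cohomology in positive degrees. Its cohomology modules are finitely generated over $R$ by Lemma \ref{lem:summands}. Our aim is to bound their weights.

\subsection{Linear Resolutions}
We need two different gradings, so we isolate the property they share. An \emph{admissible grading} assigns an integer $g$ to each monomial morphism, additively under composition, so that $g(y_i)=1$, $g(u_i)=0$, and
\begin{equation}\label{eq:admissible}
g(\mu)\leq-\max\big(0,\ \tau-\alpha(h')+\alpha(h)\big)
\end{equation}
for each monomial $\mu$ in $z,t$ that has degree $\tau$ in $t$ and goes from column $h$ to column $h'$. The weight is admissible, because $\mu$ has weight at most $-\tau$ and $\alpha$ is non-decreasing. Lemmas \ref{lem:filtration} and \ref{lem:bound} use nothing about $\alpha$ except \eqref{eq:admissible}, and nothing about the numbers $p_i$.

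Fix an admissible grading and a staircase $\Theta$, and work with graded $\Theta$-modules. The argument follows the method of Koszul filtrations \cite{CoTV}. Let $\lambda$ lie in one of the columns $0,\dots,r-1$, and let $J$ be a set of variables among the $y_i$ and $u_i$. Let $E(\lambda,J)$ be the quotient of $P_\lambda$ by the monomials divisible by some $z_i$, some $t_i$ or some member of $J$. It is supported on the column of $\lambda$. Write $\Fcal_d$ for the class of modules having a finite filtration with factors
\[
E(\theta,J)(-s),\qquad \theta\in\Theta,\quad s\leq d.
\]

\begin{lemma}\label{lem:filtration}
Let $\lambda=(h,e)$.
\begin{itemize}
\item[(i)] If $0\leq h<r$, then $E(\lambda,J)\in\Fcal_d$ for $d=\max(0,\alpha(h)-e)$.
\item[(ii)] If $e\geq\alpha(h)$, then $P_\lambda\in\Fcal_0$.
\item[(iii)] Every $M\in\Fcal_d$ lies in an exact sequence $0\to M_1\to P\to M\to0$ with $M_1\in\Fcal_{d+1}$. Here $P$ has one summand $P_\theta(-s)$ for each factor $E(\theta,J)(-s)$ of the filtration.
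\end{itemize}
In particular, if $e\geq\alpha(h)$, then $P_\lambda$ has a projective resolution whose $l$-th term is a finite sum of modules $P_\theta(-s)$ with $\theta\in\Theta$ and $s\leq l$.
\end{lemma}

\begin{proof}
For $u_i\notin J$ and $y_i\notin J$ respectively, there are exact sequences
\begin{equation}\label{eq:colon}
\begin{gathered}
0\to E(\lambda-(0,1),J)\xrightarrow{u_i}E(\lambda,J)\to E(\lambda,J\cup\{u_i\})\to0,\\
0\to E(\lambda+(0,1),J)(-1)\xrightarrow{y_i}E(\lambda,J)\to E(\lambda,J\cup\{y_i\})\to0.
\end{gathered}
\end{equation}
If $e>\gamma(h)$, then $E(\lambda,J)=0$ once $J$ contains every $u_i$. If $e<\alpha(h)$, then $E(\lambda,J)=0$ once $J$ contains every $y_i$. Part (i) follows by induction on the vertical distance from $\lambda$ to $\Theta$.

For (ii), filter $P_\lambda$ by columns. The factor in column $k$ is the sum of the modules $E((k,e-\tau),\emptyset)(-g(\mu))$. The sum runs over monomials $\mu$ in $z,t$ from column $k$ to column $h$, and $\tau$ is the degree of $\mu$ in $t$. Since $\alpha(k)-e+\tau\leq\tau-\alpha(h)+\alpha(k)$, each summand lies in $\Fcal_0$ by (i) and \eqref{eq:admissible}.

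For (iii), the horseshoe lemma reduces us to $M=E(\theta,J)$. The kernel of $P_\theta\to E(\theta,\emptyset)$ lies in $\Fcal_0$ by the proof of (ii). By \eqref{eq:colon}, the kernel of $E(\theta,\emptyset)\to E(\theta,J)$ is filtered by modules $E(\theta-(0,1),J')$ and $E(\theta+(0,1),J')(-1)$. These lie in $\Fcal_1$ by (i).
\end{proof}

\subsection{The Weight Bound}
Let $\Theta$ be a staircase, and let $\chi=(h_0,\gamma(h_0)+1)$ be the point just above one of its columns.

\begin{lemma}\label{lem:bound}
Let $g$ be an admissible grading and let $\lambda=(h,e)$ with $e\geq\alpha(h)$. Then $H^{-l}(Q_\Theta(\chi,\lambda))$ lies in $g$-degrees $\leq l$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:filtration} to the staircase $\Theta\cup\{\chi\}$. For a module $M$ over this staircase put
\[
\Phi(M)=\Cone\big(M|_\Theta\lotimes_\Theta H(\chi,-)|_\Theta\to M(\chi)\big).
\]
The functor $\Phi$ takes short exact sequences to triangles, and $H^{>0}\Phi=0$. We have $\Phi(P_\theta)=0$ for $\theta\in\Theta$, and $\Phi(P_\lambda)=Q_\Theta(\chi,\lambda)$. By Lemma \ref{lem:filtration}(ii), it suffices to prove:
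\begin{equation}\label{eq:claim}
\text{if }M\in\Fcal_d,\text{ then }H^{-l}\Phi(M)\text{ lies in degrees }\leq d+l.
\end{equation}

Since $\chi$ is the top of its column, $S=E(\chi,\{u_1,\dots,u_{p_4}\})$ is spanned by the identity of $\chi$. Hence $\Phi(S)=\CC$. Let $I$ be the kernel of $P_\chi\to S$. It is filtered by modules $E(\chi-(0,1),J)$ and by modules in $\Fcal_0$ supported on other columns. Lemma \ref{lem:filtration}(iii) therefore gives an exact sequence $0\to I_1\to P\to I\to0$, where $I_1\in\Fcal_1$ and no shift of $P_\chi$ is used in $P$. Thus $\Phi(I)=\Phi(I_1)[1]$.

We prove \eqref{eq:claim} by induction on $l$, the case $l<0$ being trivial. The inductive hypothesis for $I_1$ shows that $H^{-l}\Phi(I)$ lies in degrees $\leq l$. Hence the same holds for $H^{-l}\Phi(P_\chi)$. For $M\in\Fcal_d$, take the sequence in Lemma \ref{lem:filtration}(iii). In the exact sequence
\[
H^{-l}\Phi(P)\to H^{-l}\Phi(M)\to H^{-l+1}\Phi(M_1)
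\]
both outer terms lie in degrees $\leq d+l$.
\end{proof}

\begin{proposition}\label{prop:small}
With the grading by weight:
\begin{itemize}
\item[(i)] $Q_\Theta(\chi,\lambda)$ is small if $\lambda$ lies on or above the path;
\item[(ii)] $Q_\Theta(\lambda,\chi)$ is small if $\lambda$ lies on the path.
\end{itemize}
\end{proposition}

\begin{proof}
A finitely generated graded $R$-module whose weights are bounded above is finite-dimensional. So (i) follows from Lemma \ref{lem:bound}.

For (ii), reverse all morphisms and relabel the objects by $\sigma(h,e)=(r-1-h,e-h)$. A morphism of bidegree $(\delta,\varepsilon)$ acquires bidegree $(\delta,\delta-\varepsilon)$. We obtain a category of the same form, with the roles of $y$ and $u$ exchanged, and likewise those of $z$ and $t$. The set $\sigma\Theta$ is a staircase for the function $\alpha'$ whose graph is the image of the path, and $\sigma\chi$ lies just above it.

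For a monomial from column $h$ to column $h'$ in the original category, put
\[
g=\deg_u-\Delta,\qquad\text{where }\Delta=\alpha(h')-\alpha(h)\geq0.
\]
Across the reversed morphism, $\alpha'$ increases by $h'-h-\Delta$. A monomial in $z,t$ with degree $\zeta$ in $z$ has $\zeta\leq h'-h$, so
\[
g=-\Delta\leq-\max\big(0,\ \zeta-(h'-h-\Delta)\big).
\]
Thus $g$ is admissible on the new category. By Lemma \ref{lem:bound}, $H^{-l}(Q_\Theta(\lambda,\chi))$ lies in $g$-degrees $\leq l$.

Finally write $\chi-\lambda=(\delta,\varepsilon)$. As $\lambda$ is on the path and $\chi$ is above it, we have $\varepsilon\geq\Delta$. By \eqref{eq:degrees}, a monomial of this bidegree has weight at most $\deg_y-\deg_t=\deg_u-\varepsilon\leq g$.
\end{proof}

\section{Gluing Tilting Bundles}\label{sec:gluing}

\noindent In this section $X$ is any smooth projective variety. Let $G_0,\dots,G_k$ be objects that together generate $\Dx$. Let $\pi_i$ be the localisation functor of \eqref{eq:loc} for $G_0\oplus\cdots\oplus G_{i-1}$, with $\pi_0$ the identity. Define $\pi_i'$ in the same way from the duals $G_j^\vee$. The first step of the next proof is the lifting procedure of silting reduction \cite{AiIy,IyYa}. We include it because we need \eqref{eq:aisle}.

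\begin{proposition}\label{prop:gluing}
Let $L$ be a line bundle. Suppose that for all $i,j$ and all closed points $x\in X$,
\begin{itemize}
\item[(a)] $\Hom^{>0}(G_i,\pi_iG_i)=0$;
\item[(b)] $\Hom^{>0}\big(G_j,\pi_j((\pi_iG_i)\otimes L)\big)=0$;
\item[(c)] $\Hom^{>0}(G_i,\pi_i\Ocal_x)=0$ and $\Hom^{>0}(G_i^\vee,\pi_i'\Ocal_x)=0$.
\end{itemize}
Then $X$ has a tilting bundle $\Tcal$ with $\Ext^{>0}(\Tcal,\Tcal\otimes L^m)=0$ for all $m\geq0$.
\end{proposition}

\begin{proof}
We construct perfect complexes $\Tcal_i$ inductively. Suppose that $V=\Tcal_0\oplus\cdots\oplus\Tcal_{i-1}$ is presilting and that $\langle V\rangle=\langle G_0\oplus\cdots\oplus G_{i-1}\rangle$. Start with $G=G_i$.

If $d>0$ is maximal with $\Hom^d(V,G)\neq0$, replace $G$ by the cone of a map $V^{\oplus}[-d]\to G$ that is surjective on $\Hom^d(V,-)$. This lowers $d$, so after finitely many steps $\Hom^{>0}(V,G)=0$. Next, if $d>0$ is maximal with $\Hom^d(G,V)\neq0$, replace $G$ by the fibre of a map $G\to V^{\oplus}[d]$ that is surjective on $\Hom^d(-,V)$. This lowers $d$ and preserves $\Hom^{>0}(V,G)=0$. Let $\Tcal_i$ be the final result. Then $\pi_i\Tcal_i\cong\pi_iG_i$, and there are no positive-degree morphisms between $V$ and $\Tcal_i$ in either direction.

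If $\Hom^{>0}(V,F)=0$, then the fibre of $F\to\pi_iF$ lies in $\Ucal(V)$ by Lemma \ref{lem:cells}. Hence
\[
\Hom^q(\Tcal_i,F)\cong\Hom^q(\Tcal_i,\pi_iF)\cong\Hom^q(G_i,\pi_iF)\qquad\text{for }q>0.
\]
Taking $F=\Tcal_i$ and using (a) shows that $V\oplus\Tcal_i$ is presilting. We obtain a presilting generator $\Tcal=\bigoplus\Tcal_i$. By induction on $i$, the displayed isomorphisms also give
\begin{equation}\label{eq:aisle}
\Hom^{>0}(\Tcal,F)=0\iff\Hom^{>0}(G_i,\pi_iF)=0\text{ for all }i.
\end{equation}

The object $\Tcal^\vee$ is also presilting, and $\pi_i'\Tcal_i^\vee\cong\pi_i'G_i^\vee$. So \eqref{eq:aisle} holds equally for $\Tcal^\vee$, $G_i^\vee$ and $\pi_i'$. By (c), both $\Hom^{>0}(\Tcal,\Ocal_x)$ and $\Hom^{>0}(\Tcal^\vee,\Ocal_x)$ vanish. Every derived fibre of $\Tcal$ therefore lies in degree $0$, and $\Tcal$ is a vector bundle.

The objects $F$ with $\Hom^{>0}(\Tcal,F\otimes L)=0$ form a stable class. It contains each $\pi_iG_i$ by (b) and \eqref{eq:aisle}. By Lemma \ref{lem:cells}, $\Tcal_i$ is an extension of $\pi_iG_i$ by an object of $\Ucal(\Tcal_0\oplus\cdots\oplus\Tcal_{i-1})$. By induction the class contains $\Tcal$. Since $\Tcal$ is a generator, Lemma \ref{lem:cells} now gives $\Tcal\otimes L\in\Ucal(\Tcal)$. Hence tensoring with $L$ preserves $\Ucal(\Tcal)$, and $\Tcal\otimes L^m\in\Ucal(\Tcal)$ for all $m\geq0$.
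\end{proof}

\section{Tilting Bundles on Toric Weak Fano Varieties}\label{sec:main}

\noindent We now prove the theorems stated in the introduction. Case (a) of Theorem \ref{thm:Batyrev} needs only a careful choice of twist in the construction of \cite{CoMR}.

\begin{lemma}\label{lem:tower}
Let $X$ be obtained from a point by repeatedly projectivising sums of line bundles. Then $X$ has a tilting bundle $\Tcal$ with $\Ext^{>0}(\Tcal,\Tcal\otimes L)=0$ for every nef line bundle $L$.
\end{lemma}

\begin{proof}
Let $\phi\colon X\to X'$ be the last projective bundle, of relative dimension $d$. The primitive relations of $X$ are the class of a line in a fibre and one lift of each primitive relation of $X'$. By induction they form a basis of the lattice of curve classes. Let $P$ be the line bundle of degree one on the first and degree zero on the others. Then $P$ is nef, so $\phi_*P^k=\operatorname{Sym}^k\phi_*P$ is a sum of nef line bundles for $k\geq0$. Every nef line bundle on $X$ has the form $L=P^k\otimes\phi^*L'$ with $k\geq0$ and $L'$ nef.

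Take $\Tcal'$ on $X'$ by induction, and put $\Tcal=\bigoplus_{i=0}^d\phi^*\Tcal'\otimes P^i$. This generates $\Dx$ by the projective bundle formula \cite{Orlo}. The group $\Ext^q(\Tcal,\Tcal\otimes L)$ is a sum of groups
\[
\Hom^q(\Tcal',\Tcal'\otimes L'\otimes\RD\phi_*P^j),\qquad j\geq-d.
\]
Each $\RD\phi_*P^j$ is zero or a sum of nef line bundles, so these groups vanish for $q>0$.
\end{proof}

Now let $X$ be a weak Fano variety as in Theorem \ref{thm:Batyrev}(b). Let $\Omega_0$ be the part of the path in $\Omega$. Choose staircases
\[
\Omega_0\subset\Omega_1\subset\cdots\subset\Omega_k=\Omega,\qquad \Omega_i=\Omega_{i-1}\cup\{\chi_i\}.
\]
With $W$ as in Proposition \ref{prop:cone}, put
\[
\Lcal_0=\bigoplus_{\theta\in\Omega_0}L_\theta,\qquad \Lcal_i=L_{\chi_i}\ \ (i\geq1),\qquad G_i=f^*W\otimes\Lcal_i.
\]
The $G_i$ generate $\Dx$ by Propositions \ref{prop:generation} and \ref{prop:cone}. For $i\geq1$, the kernel of $\pi_i$ is the localising subcategory generated by $\mathbf{L}f^*\Dcal(B)\otimes L_\theta$ for $\theta\in\Omega_{i-1}$. This subcategory and its right orthogonal are preserved by tensoring with vector bundles pulled back from $B$. So $\pi_i$ commutes with such tensor products, and for every $F$,
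\begin{equation}\label{eq:push}
\Hom^q\big(G_j,\pi_j(f^*W\otimes F)\big)=H^q\big(B,\ W^\vee\otimes W\otimes\RD f_*(\Lcal_j^\vee\otimes\pi_jF)\big).
\end{equation}
We abbreviate $Q_{\Omega_{i-1}}$ to $Q_i$.

\begin{lemma}\label{lem:projection}
Let $i\geq1$, and let $\lambda'$ be a point of the strip in a column $\geq0$.
\begin{itemize}
\item[(i)] The object $\pi_iL_{\lambda'}$ is represented by a complex in degrees $\leq0$ with $L_{\lambda'}$ in degree $0$. For $l\geq1$, its term in degree $-l$ is a finite sum of bundles $A^{-s}\otimes L_\theta$ with $\theta\in\Omega_{i-1}$ and $s\leq l-1$.
\item[(ii)] If $\lambda$ is a point of the strip in a column $<r$, then $\RD f_*(L_\lambda^{-1}\otimes\pi_iL_{\lambda'})=Q_i(\lambda,\lambda')^\sharp$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the resolution of the $\Omega_{i-1}$-module $P_{\lambda'}$ from Lemma \ref{lem:filtration}, graded by weight. Replacing $P_\theta(-s)$ by $A^{-s}\otimes L_\theta$ gives a complex on $X$ that maps to $L_{\lambda'}$. Let $K$ be the cone, which has the shape described in (i).

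By Lemma \ref{lem:acyclic}, the terms of $L_\lambda^{-1}\otimes K$ have no higher direct images. Since $f_*$ has finite cohomological dimension, $\RD f_*(L_\lambda^{-1}\otimes K)$ is computed term by term and equals $Q_i(\lambda,\lambda')^\sharp$. This vanishes for $\lambda\in\Omega_{i-1}$, so $K=\pi_iL_{\lambda'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
By Lemma \ref{lem:tower} we may assume that we are in case (b) of Theorem \ref{thm:Batyrev}. We check the hypotheses of Proposition \ref{prop:gluing} for the objects $G_i$ and for $L=\omega_X^{-1}=A^a\otimes L_\eta$. Call a complex $C$ of graded $R$-modules \emph{positive} if $H^{>0}(B,W^\vee\otimes W\otimes C^\sharp)=0$. Small complexes are positive by Proposition \ref{prop:cone}. As $\alpha$ is non-decreasing, Lemma \ref{lem:summands} and Proposition \ref{prop:cone} also show that
\begin{equation}\label{eq:pathpositive}
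H(\lambda,\lambda')(s)\text{ is positive whenever $\lambda,\lambda'$ lie on the path and }s\geq0.
\end{equation}

\emph{Hypothesis (a).} We use \eqref{eq:push}. For $i=0$ the claim follows from Lemma \ref{lem:acyclic} and \eqref{eq:pathpositive}. For $i\geq1$, Lemma \ref{lem:projection} reduces it to the positivity of $Q_i(\chi_i,\chi_i)$. This complex is small by Proposition \ref{prop:small}(i).

\emph{Hypothesis (b).} We must show that \eqref{eq:push} vanishes for $q>0$ and $F=(\pi_i\Lcal_i)\otimes\omega_X^{-1}$.

First let $j\geq1$. By Lemma \ref{lem:projection}(i) and the inequality $a\geq0$, the object $F$ is a complex in degrees $\leq0$ whose term in degree $-l$ is a sum of bundles $A^{-s}\otimes L_{\theta+\eta}$, with $\theta\in\Omega$ and $s\leq l$. The required vanishing defines a stable class, so we may replace $F$ by $A^{-s}\otimes L_{\theta+\eta}[l]$. The point $\theta+\eta$ lies in the strip. By Lemma \ref{lem:projection}(ii), the direct image in \eqref{eq:push} is then associated to
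\[
Q_j(\chi_j,\theta+\eta)(-s)[l].
\]
This is small by Proposition \ref{prop:small}(i).

Now let $j=0$. For $i\geq1$, the direct image in \eqref{eq:push} is associated to
\[
\bigoplus_{\theta\in\Omega_0}Q_i(\theta-\eta,\chi_i)(a).
\]
Each $\theta-\eta$ lies on the path, so this is small by Proposition \ref{prop:small}(ii). For $i=0$, the direct image is associated to the sum of the modules $H(\theta-\eta,\theta')(a)$ with $\theta,\theta'\in\Omega_0$. This is positive by \eqref{eq:pathpositive}.

\emph{Hypothesis (c).} The case $i=0$ is clear. For $i\geq1$ put $F_0=\Ocal_x$ and
\[
F_{m+1}=\Cone\Big(\bigoplus_{\theta\in\Omega_{i-1}}L_\theta\otimes\mathbf{L}f^*\RD f_*(L_\theta^{-1}\otimes F_m)\longrightarrow F_m\Big).
\]
For $\theta\in\Omega_{i-1}$, the functor $\RD f_*(L_\theta^{-1}\otimes-)$ takes the displayed map to a split epimorphism. It therefore takes $F_m\to F_{m+1}$ to zero, and the homotopy colimit of the $F_m$ is $\pi_i\Ocal_x$.

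Use the projection formula, Lemma \ref{lem:acyclic} and induction on $m$. They show that for every $\lambda\in\Omega$, the complex $\RD f_*(L_\lambda^{-1}\otimes F_m)$ has cohomology only in degrees $\leq0$, supported at the point $f(x)$. Hence $\Hom^{>0}(G_i,F_m)=0$ for all $m$, and so $\Hom^{>0}(G_i,\pi_i\Ocal_x)=0$. This argument uses only that $W$ is a vector bundle generating $\Dcal(B)$ and that the bundles $L_{\lambda'-\lambda}$, for $\lambda,\lambda'\in\Omega$, have no higher direct images. It therefore applies equally to the objects $G_i^\vee$.
\end{proof}

\begin{example}
The fourfold $E_1$ of \cite{PrNa} has $(p_0,\dots,p_4)=(3,1,1,1,1)$, $c_1=0$ and $b_1=2$. Thus $(a,r,\kappa)=(1,2,1)$. The base is $B=\PP^3$, and $W=\bigoplus_{j=0}^3\Omega_{\PP^3}^j(j+1)$. For $\alpha(h)=\lfloor h/2\rfloor$ we get $\Omega_0=\{(0,0),(1,0)\}$, and the only further point of $\Omega$ is $\chi_1=(1,1)$.

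For an example with a singular base, take the fourfold with $(p_0,\dots,p_4)=(1,2,1,1,2)$ and $b_1=c_1=0$. Now $B$ is the nodal quadric threefold, and $W$ is a sum of bundles of ranks $1,1,2,2,4$. The set $\Omega_0$ is unchanged, and we may take $\chi_1=(0,1)$, $\chi_2=(1,1)$ and $\chi_3=(1,2)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
The morphism $\varpi$ is affine, so $\varpi^*\Tcal$ is a generator. We have
\[
\Ext^q(\varpi^*\Tcal,\varpi^*\Tcal)=\bigoplus_{m\geq0}\Ext^q(\Tcal,\Tcal\otimes\omega_X^{-m}),
\]
so (i) follows from \eqref{eq:main}. Both $\Lambda=\End(\Tcal)$ and $\Pi=\End(\varpi^*\Tcal)$ have finite global dimension, because $X$ and $Y$ are smooth and projective over affine varieties \cite[Theorem 7.6]{HiVB}.

For (ii), the tilting equivalence takes $\Tcal\otimes\omega_X[n]$ to the linear dual $\Lambda^*$. Hence
\[
\Ext^q_\Lambda(\Lambda^*,\Lambda)=\Ext^{q-n}(\Tcal,\Tcal\otimes\omega_X^{-1}).
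\]
Since $\omega_X^{-1}$ has a section, this is non-zero exactly for $q=n$. A finite global dimension equals the largest such $q$, so it is $n$. Let $\nu_n$ be the Serre functor composed with $[-n]$. Then $\nu_n^{-m}\Lambda=\RD\Hom(\Tcal,\Tcal\otimes\omega_X^{-m})$ is a module for every $m\geq0$. These two properties define an $n$-representation infinite algebra.

For (iii), let $S=H^0(Y,\Ocal_Y)$ be the anticanonical ring. As $\omega_X^{-1}$ is nef and big, $S$ is a normal Gorenstein toric ring and $Y\to\Spec S$ is a projective crepant resolution. Grothendieck duality and (i) give $\RD\Hom_S(\Pi,S)\cong\Pi$. Thus $\Pi$ is maximal Cohen--Macaulay, and in particular reflexive. Let $M$ be the reflexive hull of $H^0(Y,\varpi^*\Tcal)$. The natural map $\Pi\to\End_S(M)$ is an isomorphism in codimension one, hence an isomorphism. Together with finite global dimension, this is the definition of a non-commutative crepant resolution \cite{VdB1}.
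\end{proof}

\begin{remark}
If a sum of line bundles is tilting on a projective variety, then its distinct summands form a full strong exceptional collection. So on the varieties of \cite{Efim}, the bundle $\Tcal$ necessarily has an indecomposable summand of rank at least two.
\end{remark}

\begin{thebibliography}{CoMR}

\bibitem[AI]{AiIy} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012).

\bibitem[Bak]{Bakh} P.~Bakhtary, \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.

\bibitem[BF]{BaFa} M.~Ballard and D.~Favero, \emph{Hochschild dimensions of tilting objects}, arXiv:0905.1444.

\bibitem[Bat]{Baty} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991).

\bibitem[Be\u\i]{Beil} A.~Be\u\i linson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

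\bibitem[BH]{BoHu} L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. \textbf{221} (2009).

\bibitem[BS]{BrSt} T.~Bridgeland and D.~Stern, \emph{Helices on del Pezzo surfaces and tilting Calabi--Yau algebras}, Adv. Math. \textbf{224} (2010).

\bibitem[Bro]{Broo} N.~Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. \textbf{215} (2012).

\bibitem[CTV]{CoTV} A.~Conca, N.~V.~Trung and G.~Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. \textbf{89} (2001).

\bibitem[CM]{CoMR} L.~Costa and R.~M.~Mir\'o-Roig, \emph{Tilting sheaves on toric varieties}, Math. Z. \textbf{248} (2004).

\bibitem[Efi]{Efim} A.~Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. Lond. Math. Soc. \textbf{90} (2014).

\bibitem[HN]{HaNa} N.~Hanihara and Y.~Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

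\bibitem[Har]{Hara} W.~Hara, \emph{Strong full exceptional collections on certain toric varieties with Picard number three via mutations}, arXiv:1702.05040.

\bibitem[HIO]{HeIO} M.~Herschend, O.~Iyama and S.~Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. \textbf{252} (2014).

\bibitem[HP]{HiPe} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[HV]{HiVB} L.~Hille and M.~Van den Bergh, \emph{Fourier--Mukai transforms}, in Handbook of tilting theory, Cambridge Univ. Press, 2007.

\bibitem[IY]{IyYa} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[Kin]{King} A.~King, \emph{Tilting bundles on some rational surfaces}, preprint, 1997.

\bibitem[Kle]{Klei} P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. \textbf{35} (1988).

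\bibitem[LM]{LaMi} M.~Laso\'n and M.~Micha\l ek, \emph{On the full, strongly exceptional collections on toric varieties with Picard number three}, arXiv:1003.2047.

\bibitem[MS]{MaSh} A.~Malter and A.~Sheshmani, \emph{Non-commutative crepant resolutions for (almost) simplicial toric algebras}, arXiv:2602.21802.

\bibitem[Nee]{Neem} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

\bibitem[PN]{PrNa} N.~Prabhu-Naik, \emph{Tilting bundles on toric Fano fourfolds}, arXiv:1501.05871.

\bibitem[\v{S}V]{SpVB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).

\bibitem[TU]{ToUe} Y.~Toda and H.~Uehara, \emph{Tilting generators via ample line bundles}, Adv. Math. \textbf{223} (2010).

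\bibitem[To1]{Tom1} R.~Tomonaga, \emph{Higher hereditary algebras and toric Fano stacks of Picard number one or two}, preprint, 2025.

\bibitem[To2]{Tom2} R.~Tomonaga, \emph{Non-commutative crepant resolutions of toric singularities with divisor class group of rank one}, preprint, 2025.

\bibitem[Ueh]{Ueha} H.~Uehara, \emph{Exceptional collections on toric Fano threefolds and birational geometry}, Internat. J. Math. \textbf{25} (2014).

\bibitem[Va1]{VdB1} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[Va2]{VdB2} M.~Van den Bergh, \emph{Noncommutative crepant resolutions, an overview}, Proceedings of the International Congress of Mathematicians, 2022.

\bibitem[Orl]{Orlo} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993).

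\end{thebibliography}
\end{document}
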